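# Minimax Rates under Covariate Shift beyond Lipschitz Smoothness via Fixed-$k$ Splits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rates of classification and regression under covariate shift when the regression function is Hölder smooth of order $\alpha>1$. We work in the transfer-exponent model of Kpotufe and Martinet, whose theory covers $\alpha\le1$. Let $\gamma$ be the transfer exponent and $d$ the dimension of the target. When $\gamma(\alpha-1)>d$, the known rate formula fails: further smoothness no longer improves learning from the source alone, and the two samples together can give a polynomially better rate than either one. The upper bound comes from a rule that splits the neighbors of a query into groups of a fixed size $k$, keeps the groups that interpolate stably, and averages over them. Our bounds match up to logarithmic factors, except when $\gamma(\alpha-1)=d>0$, where they match up to $e^{O(\sqrt{\log n})}$.

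**Keywords:** nearest neighbors, covariate shift, transfer learning, classification, regression.

## 1. Introduction

A predictor is often trained on covariates from a source distribution $P$ and used on covariates from a target distribution $Q$. Kpotufe and Martinet (2021) measured the discrepancy by a *transfer exponent* $\gamma$, which compares the masses that $P$ and $Q$ give to small balls. Their model needs no densities and allows $P$ to be singular with respect to $Q$. For an $\alpha$-Hölder regression function with $\alpha\le1$, they found the minimax classification rate and showed that nearest-neighbor (NN) rules attain it.

The restriction $\alpha\le 1$ is substantial. Higher smoothness is exploited by fitting local polynomials, and the masses of balls do not tell us whether such a fit is stable. The source may lie close to a hypersurface that narrowly misses the target, and this can happen at any scale. To our knowledge, the minimax rate in this model has remained open for $\alpha>1$.

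In this paper, we find the rate for every $\alpha>1$, with any numbers of source and target labels, under both notions of dimension used by Kpotufe and Martinet. The answer depends on the sign of
$$\kappa:=d-\gamma(\alpha-1).$$
For regression, the earlier formula persists when $\kappa\ge0$. When $\kappa<0$, the mean squared error from $n_P$ source labels stalls at $n_P^{-2/(2+\gamma)}$, however smooth the function is. In that range a new regime also appears, governed by a geometric mean of the two sample sizes.

Our key technique comes from Ryu and Kim (2022). They showed that a large neighborhood can be replaced by $M$ data splits with a fixed number $k$ of neighbors each. They analyzed the resulting rule through a *selective* proxy, which discards the splits whose neighbors are too far away. We also use a selective fixed-$k$ rule as a proxy, but we additionally select splits by the size of their interpolation coefficients. This bounds the bias at every query without any regularity of the design, so the rule can be iterated across scales.

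**Organization.** Section 2 explains the ideas informally. Section 3 states the model, the estimator and the guarantees. Section 4 reviews related work, and Section 5 concludes. The proofs are in the appendices.

## 2. Overview: Transfer with Selective, Fixed-$k$ Splits

### 2.1 High-Level Intuitions for the Rate

Place target points at mutual distance $h$, so that there are about $h^{-d}$ of them. Put almost all of the source mass at distance $\delta\le h$ from these points. The transfer exponent forces only a fraction $\delta^\gamma$ of the source onto the target points themselves.

An $\alpha$-smooth bump of width $h$ can have slope $h^{\alpha-1}$. It can therefore vanish at the displaced source point and equal $\varepsilon=\delta h^{\alpha-1}$ at the target point. Only about $(n_P\delta^\gamma+n_Q)h^d$ labels carry information about its sign.

The classical construction takes $\delta=h$. When $\alpha>1$, a wider bump has a larger slope and allows a smaller displacement. The sign of $\kappa$ decides which choice is harder.

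### 2.2 Splitting, Selecting, and Correcting

Averaging labels within distance $\delta_0$ of a query $x$ leaves a *displacement bias*. On a cell of size $h_1$, this bias is a linear function of the Taylor coefficients of the regression function, up to an error $\delta_0h_1^{\alpha-1}$.

We can measure the same bias at other target points of the cell that happen to have a source point within a smaller distance $\delta_1$. We split these points into groups of size $k$. A group is selected if the bias at $x$ is a combination of the biases in the group with bounded coefficients. By exchangeability, this holds for most queries once $k$ exceeds a multiple of the number of Taylor coefficients.

Averaging over the selected groups reduces the displacement from $\delta_0$ to $\delta_1$. We then repeat the correction on larger cells.

## 3. Classification and Regression

Let $\mathcal X=[0,1]^D$ with the sup norm, and let $B(x,r)$ be the closed ball. We observe independent pairs $(X_i,Y_i)$, $1\le i\le n$, where $n=n_P+n_Q\ge3$. The covariates have law $P$ for $n_P$ of the pairs and law $Q$ for the others. In both samples $Y_i\in[0,1]$ and $\mathbb E[Y_i\mid X_i]=\eta(X_i)$. In classification, $Y_i\in\{0,1\}$.

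Fix $\alpha>1$, $\beta\ge0$, $\gamma\ge0$, $d\in[0,D]$ and $A\ge1$. Put $\ell=\lceil\alpha\rceil-1$. Let $\mathcal H$ be the class of functions on $\mathbb R^D$ whose partial derivatives of order at most $\ell$ are bounded by one, and whose derivatives of order $\ell$ are $(\alpha-\ell)$-Hölder with constant one.

**Assumption 1 (Transfer exponent).** For all $x\in\operatorname{supp}Q$ and $r\in(0,1]$,
$$P(B(x,r))\ge A^{-1}r^\gamma\, Q(B(x,r)).$$

**Assumption 2 (Dimension).** One of the following holds for all $r\in(0,1]$.

- (a) The support of $Q$ can be covered by $Ar^{-d}$ balls of radius $r$.
- (b) $Q(B(x,r))\ge A^{-1}r^d$ for all $x\in\operatorname{supp}Q$. In this case we require $d>0$ and $\beta\le d$.

A packing argument shows that (b) implies (a) with constant $2^dA$.

**Assumption 3 (Smoothness).** $\eta-\frac12$ is the restriction to $\mathcal X$ of a function in $A\mathcal H$.

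**Assumption 4 (Margin).** $Q(0<|\eta-\frac12|\le t)\le At^\beta$ for all $t>0$.

The excess risk of a classifier $g$ is
$$\mathcal E(g)=\int|2\eta-1|\,\mathbf 1\{g\ne g^*\}\,dQ,\qquad g^*=\mathbf 1\{\eta\ge\tfrac12\}.$$
Constants $c,C>0$ depend only on $(D,\alpha,\beta,\gamma,d,A)$ and may change from line to line.

### 3.1 The Estimator

Write $[z]$ for the point mass at $z$, and let $\|\nu\|_*=\sup_{g\in\mathcal H}|\nu(g)|$. Given a query $x$, let $\hat w(x)\in\mathbb R^n$ be the minimizer of least Euclidean norm of the convex function
$$w\mapsto\Big\|\sum_{i=1}^nw_i[X_i]-[x]\Big\|_*+\sqrt{\log n}\,\|w\|_2. \tag{1}$$
Let $\hat\eta(x)$ be $\frac12+\sum_i\hat w_i(x)(Y_i-\frac12)$ clipped to $[0,1]$, and let $\hat g=\mathbf 1\{\hat\eta\ge\frac12\}$.

This is an optimal linear estimator in the tradition of Sacks and Ylvisaker (1978) and Donoho (1994). It uses $\alpha$, but none of $P,Q,\gamma,d,\beta,A$. The difficulty is to bound the minimum in (1). We do so by exhibiting the weights of a selective split rule.

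### 3.2 Performance Guarantees

Set $\omega=1/\alpha$ under Assumption 2(a), and $\omega=(1-\beta/d)/\alpha$ under Assumption 2(b). For $\varepsilon\in(0,1]$, define
$$F_\varepsilon(h)=\big(n_P(\varepsilon h^{1-\alpha})^\gamma+n_Q\big)h^d=n_P\varepsilon^\gamma h^\kappa+n_Qh^d,\qquad N(\varepsilon)=\min_{\varepsilon^\omega\le h\le1}F_\varepsilon(h).$$
The function $N$ is continuous and nondecreasing, and $N(1)=n$. Hence there is a unique $\varepsilon_*\in(0,1]$ with
$$N(\varepsilon_*)\,\varepsilon_*^{2+\beta}=1. \tag{2}$$
Let $\Lambda_n=\exp(C\sqrt{\log n})$ if $\kappa=0$ and $d>0$. Otherwise let $\Lambda_n=C(\log n)^C$.

**Theorem 1 (Classification).** Under Assumptions 1–4,
$$\mathbb E\,\mathcal E(\hat g)\le\Lambda_n\,\varepsilon_*^{1+\beta}.$$

**Theorem 2 (Regression).** Under Assumptions 1–3, with $\varepsilon_*$ computed for $\beta=0$,
$$\mathbb E\|\hat\eta-\eta\|_{L^2(Q)}^2\le\Lambda_n\,\varepsilon_*^2.$$

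**Theorem 3 (Lower bounds).** Let $A\ge A_0(D,\alpha,\beta)$. Under either version of Assumption 2, every classifier has worst-case expected excess risk at least $c\,\varepsilon_*^{1+\beta}$. For $\beta=0$, every regression estimator has worst-case mean squared error at least $c\,\varepsilon_*^2$. These bounds hold even if $P$ and $Q$ are known.

The rate has a closed form.

**Corollary 4 (Explicit rates).** If $\kappa\ge0$, then
$$\varepsilon_*\asymp n_P^{-\frac1{2+\beta+\gamma+\omega\kappa}}\wedge n_Q^{-\frac1{2+\beta+\omega d}}.$$
If $\kappa<0$, put $\theta=d/(\gamma(\alpha-1))\in[0,1)$. Then
$$\varepsilon_*\asymp n_P^{-\frac1{2+\beta+\gamma}}\wedge\big(n_P^\theta n_Q^{1-\theta}\big)^{-\frac1{2+\beta+d/(\alpha-1)}}\wedge n_Q^{-\frac1{2+\beta+\omega d}}.$$

### 3.3 Discussions

#### 3.3.1 Comparison to the Lipschitz Theory

With source labels only, the excess risk has the form $n_P^{-(1+\beta)/e}$. Table 1 lists the values of $e$.

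| Result | Assumption 2(a) | Assumption 2(b) |
|---|---|---|
| Kpotufe and Martinet (2021), $\alpha\le1$ | $2+\beta+(\gamma+d)/\alpha$ | $2+(\gamma+d)/\alpha$ |
| Their upper bound applied to $\alpha>1$ | $2+\beta+\gamma+d$ | $2+\gamma+d$ |
| This paper, $\alpha>1$ | $2+\beta+\gamma+\kappa_+/\alpha$ | $2+\beta+\gamma+(1-\beta/d)\kappa_+/\alpha$ |

*Table 1: Rate exponents for $n_Q=0$, where $\kappa_+=\max(\kappa,0)$. Smaller is better.*

Under (a), the first row extends to $\alpha>1$ exactly when $\kappa\ge0$. Under (b), it fails whenever $\alpha>1$ and $\beta>0$, even for $\gamma=0$. The reason is that a lower bound on the masses of balls does not keep $Q$ away from the zero set of a polynomial.

#### 3.3.2 Combining the Two Samples

For $\alpha\le1$, the rate in this model is the better of the source-only and target-only rates. This is false when $\kappa<0<d$. Consider regression with $\alpha=2$, $d=1$, $\gamma=3$ and $n_Q=n_P^{1/2}$. Each sample alone gives mean squared error $n_P^{-2/5}$, while together they give $n_P^{-4/9}$.

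#### 3.3.3 Other Similarity Measures

Pathak et al. (2022) assume $\int P(B(x,r))^{-1}Q(dx)\le Cr^{-\gamma}$ and study $\alpha\le1$. Our hard instances with $d=0$ satisfy this condition. Theorem 3 therefore shows that, under this condition alone, no amount of smoothness improves on the Lipschitz rate $n_P^{-2/(2+\gamma)}$.

## 4. Related Work

The closest work is Kpotufe and Martinet (2021), from which we take the model. Pathak et al. (2022), Schmidt-Hieber and Zamolodtchikov (2024), and Zamolodtchikov (2026) study regression with $\alpha\le1$ under other descriptions of the shift. Gains from combining the samples are known in that line of work. There they arise from spatial variation of the two distributions, whereas ours arise from smoothness.

Higher smoothness has been treated under additional structure. Ma et al. (2023) assume control of the likelihood ratio, and Wang et al. (2025) consider a full-dimensional source and a target near a manifold. Without shift, the rates under the margin condition are due to Audibert and Tsybakov (2007).

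The scheme of splitting, selecting and averaging, and its use as a proof device, are due to Ryu and Kim (2022). Holzmann and Meister (2024) fit polynomials on a fixed number of neighbors in a different problem. Our selection lemma combines the barycentric spanners of Awerbuch and Kleinberg (2008) with a standard leave-one-out argument. The passage from fine to coarse cells resembles multigrid correction. The lower bound uses Assouad's method (see Tsybakov, 2009).

## 5. Concluding Remarks

We identified the minimax exponent under a transfer exponent for all $\alpha>1$. We did not remove the factor $\Lambda_n$, and we do not know whether it must be superlogarithmic when $\kappa=0<d$. Adaptation to $\alpha$, the range $\beta>d$ under Assumption 2(b), and fast computation of (1) are left open.

## Overview of Appendix

Appendix A proves two key lemmas. Appendix B defines and analyzes the selective split rule. Appendix C derives the upper bounds and Corollary 4, and Appendix D proves the lower bounds. Throughout, $X\sim Q$ is independent of everything else.

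## Appendix A. Key Lemmas

The first lemma selects sample points by their distance to the target.

**Lemma 5.** Let $\delta\in(0,1]$ and $\rho=\delta^\gamma/(2^{D+\gamma}A)$. Using independent randomization, we can retain a point $Z\sim P$ with probability $\rho$ and attach to it an *anchor* $T$. This can be done so that $\|T-Z\|\le\delta$ and, given retention, $T\sim Q$.

*Proof.* Take a maximal set $\{z_s\}\subset\operatorname{supp}Q$ with pairwise distances greater than $\delta/2$, and let $B_s=B(z_s,\delta/2)$. Each point lies in at most $2^D$ of these balls. Partition $\operatorname{supp}Q$ into measurable sets $S_s\subset B_s$.

Draw $T'\sim Q$, and draw $Z'\sim P(\cdot\mid B_s)$ if $T'\in S_s$. Then $\|T'-Z'\|\le\delta$. By Assumption 1, the law of $Z'$ has $P$-density
$$f=\sum_s\frac{Q(S_s)}{P(B_s)}\mathbf 1_{B_s}\le1/\rho.$$
Retain $Z$ with probability $\rho f(Z)$, and draw $T$ from the law of $T'$ given $Z'=Z$. Given retention, $(T,Z)$ has the law of $(T',Z')$. ∎

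Let $K=\binom{D+\ell}{\ell}$ and fix $k=4K$. Given a measurable map $\phi:\mathcal X\to\mathbb R^K$, call $(t_1,\dots,t_k)$ *admissible for $x$* if
$$\phi(x)=\sum_{i=1}^ka_i\phi(t_i)\quad\text{for some }a\text{ with }\|a\|_1\le K. \tag{3}$$
For a set $U$ with $Q(U)>0$, let $\pi_U(x)$ be the probability that $k$ independent draws from $Q(\cdot\mid U)$ are admissible for $x$. Put $U^+=\{x\in U:\pi_U(x)<\frac12\}$. If $Q(U)=0$, put $U^+=U$.

**Lemma 6.** $Q(U^+)\le Q(U)/2$.

*Proof.* Among any $k+1$ vectors in $\mathbb R^K$, choose a basis of their span with maximal volume. By Cramer's rule, each remaining vector is a combination of this basis with coefficients in $[-1,1]$. Thus at most $K$ of the $k+1$ vectors lack a representation (3) in terms of the others.

By exchangeability,
$$\int(1-\pi_U)\,dQ(\cdot\mid U)\le\frac K{k+1}\le\frac14.$$
Markov's inequality completes the proof. ∎

We also use two elementary bounds. If $R$ is a sum of independent Bernoulli variables and $L\sim\mathrm{Binom}(M,\pi)$, then
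$$\mathbb E\frac1{R+1}\le\frac1{\mathbb ER},\qquad\mathbb E\frac1{L+1}\le\frac1{\pi(M+1)}. \tag{4}$$
Both follow by integrating the probability generating function over $[0,1]$.

## Appendix B. Analyzing the Selective Split Rule

### B.1 Definition

Fix $J\ge0$, radii $\delta_0,\dots,\delta_J\in(0,1]$, and cell sizes $h_1\le\dots\le h_J\le1$ with $\delta_{j-1}\le h_j$. Write $n_j=n_P\delta_j^\gamma+n_Q$.

Form disjoint blocks $0,\dots,J$ of the data, each with $\lfloor n_P/(J+1)\rfloor$ source points and $\lfloor n_Q/(J+1)\rfloor$ target points. In block $j$, apply Lemma 5 with radius $\delta_j$ to each source point. Retain every target point, with itself as its anchor. Write $T_i$ for the anchor of a retained point $X_i$.

For any set $U$, the number of anchors of block $j$ in $U$ is a sum of independent Bernoulli variables. Its mean is $m_jQ(U)$, where
$$m_j+2\ge c\,n_j/(J+1). \tag{5}$$
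Given their indices, these anchors are i.i.d. from $Q(\cdot\mid U)$.

At stage $j$ and query $x$, the rule either abstains or returns weights $w_j(x)\in\mathbb R^n$ supported on blocks $0,\dots,j$. It also returns a signed measure $E_j(x)$, the leading part of its bias. Put $v_j(x)=\|w_j(x)\|_2^2$, with $v_j(x)=\infty$ on abstention, and put $\bar v_j=v_j\wedge1$. The rule does not look at the labels.

**Stage 0.** Give equal weights, summing to one, to the points of block 0 whose anchors lie in $B(x,\delta_0)$. Abstain if there are none. Set $E_0(x)=\sum_iw_{0,i}(x)([X_i]-[x])$.

**Stage $j\ge1$.** Abstain if $v_{j-1}(x)>1$. On the set $\{v_{j-1}\le1\}$, let $\phi(x)\in\mathbb R^K$ list the integrals of the monomials of degree at most $\ell$ against $E_{j-1}(x)$. Put $\phi=0$ elsewhere.

1. *Stratify.* Partition $\{v_{j-1}\le1\}$ according to the cell of a grid of side $h_j$ and the dyadic interval containing $v_{j-1}+1/n$. For each part $U^0$, define $U^{t+1}=(U^t)^+$ for $0\le t<I:=\lceil\log_2n\rceil$. Abstain on $U^I$.

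2. *Split.* For $x\in U^t\setminus U^{t+1}$, take the $R$ anchors of block $j$ that lie in $U^t$. Divide them in index order into $M=\lfloor R/k\rfloor$ splits of size $k$, ignoring any remainder.

3. *Select.* Keep the $L$ splits that are admissible for $x$, and abstain if $L=0$. In each kept split, take the solution $a$ of (3) with least Euclidean norm.

4. *Average.* Set $c_i=a_i/L$ on the kept splits and $c_i=0$ elsewhere. With $e_i$ the $i$th unit vector, define
$$w_j(x)=w_{j-1}(x)+\sum_ic_i\big(e_i-w_{j-1}(T_i)\big),\qquad E_j(x)=\sum_ic_i\big([X_i]-[T_i]\big).$$

By construction,
$$\sum_i|c_i|\le K,\qquad\sum_ic_i^2\le\frac{K^2}L,\qquad\phi(x)=\sum_ic_i\phi(T_i). \tag{6}$$

### B.2 Bias and Variance

Let $\nu_j(x)=\sum_iw_{j,i}(x)[X_i]-[x]$.

**Proposition 7.** Under Assumptions 1 and 2, the following hold.

(a) Whenever the rule does not abstain,
$$\|\nu_J(x)\|_*\le C^{J+1}\Big(\sum_{j=1}^J\delta_{j-1}h_j^{\alpha-1}+\delta_J\Big).$$

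(b) There is a random variable $W\ge0$ such that $\bar v_J(X)\le C^J(\bar v_0(X)+W)$ and
$$\mathbb EW\le C(J+1)(\log n)^2\sum_{j=1}^J\frac1{n_jh_j^d}.$$

(c) $\mathbb E\,\bar v_0(X)\le C(J+1)/(n_0\delta_0^d)$. Under Assumption 2(b), with probability at least $1-n^{-2}$,
$$\bar v_0(X)\le\frac{C(J+1)\log n}{n_0\delta_0^d}.$$

*Proof.* **Step 1. Bias term.** Put $h_0=0$. Each $E_j(x)$ is a combination of differences $[z]-[t]$ with $\|z-t\|\le2\delta_j$ and $\|t-x\|\le h_j$. Its coefficients have $\ell_1$-norm at most $K$. Since functions in $\mathcal H$ have bounded gradients, $\|E_J(x)\|_*\le C\delta_J$.

Let $G_j=\nu_j-E_j$, so that $G_0=0$. The definition of $w_j$ gives
$$G_j(x)=\Big(G_{j-1}(x)-\sum_ic_iG_{j-1}(T_i)\Big)+\Big(E_{j-1}(x)-\sum_ic_iE_{j-1}(T_i)\Big).$$
By (6), the second bracket annihilates polynomials of degree at most $\ell$. It is a combination of differences of length at most $2\delta_{j-1}$, all located in $B(x,4h_j)$. Its coefficients have $\ell_1$-norm at most $K+K^2$.

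For $g\in\mathcal H$, subtract the Taylor polynomial of $g$ at $x$. The remainder has gradient at most $Ch_j^{\alpha-1}$ on $B(x,4h_j)$. Therefore
$$\sup\|G_j\|_*\le(1+K)\sup\|G_{j-1}\|_*+C\delta_{j-1}h_j^{\alpha-1},$$
where the suprema are over queries without abstention. Iterating proves (a).

**Step 2. Variance recursion.** For $x$ with $v_{j-1}(x)\le1$, let $\zeta_j(x)=1\wedge(K^2/L)$, and take $\zeta_j(x)=1$ if stage $j$ abstains. For other $x$, let $\zeta_j(x)=0$.

Every anchor used for $x$ satisfies $v_{j-1}(T_i)\le2(v_{j-1}(x)+1/n)$, by the stratification. The vector $\sum_ic_ie_i$ is supported on block $j$, so it is orthogonal to the rest of $w_j(x)$. Without abstention, (6) now gives
$$v_j(x)\le2v_{j-1}(x)+4K^2\big(v_{j-1}(x)+1/n\big)+K^2/L.$$
In all cases, therefore,
$$\bar v_j(x)\le6K^2\big(\bar v_{j-1}(x)+1/n\big)+\zeta_j(x).$$
The first claim of (b) follows with $W=\sum_{j=1}^J(\zeta_j(X)+1/n)$.

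**Step 3. Number of selected splits.** Condition on blocks $0,\dots,j-1$, including their anchors. This fixes $\phi$ and the sets $U^t$, and block $j$ is independent of them.

For $x\in U^t\setminus U^{t+1}$, given $R$, we have $L\sim\mathrm{Binom}(M,\pi_{U^t}(x))$ with $\pi_{U^t}(x)\ge\frac12$. Also $\zeta_j(x)\le2K^2/(L+1)$ and $M+1\ge(R+1)/k$. By (4),
$$\mathbb E\,\zeta_j(x)\le\frac{4K^2k}{m_jQ(U^t)}.$$
Thus each set $U^t\setminus U^{t+1}$ contributes at most $4K^2k/m_j$ to $\mathbb E\,\zeta_j(X)$.

At most $Ch_j^{-d}$ grid cells meet $\operatorname{supp}Q$. There are $O(\log n)$ dyadic intervals and $O(\log n)$ values of $t$. By Lemma 6, the sets $U^I$ have total $Q$-mass at most $1/n$. Combining these facts with $\zeta_j\le1$, (5) and $n_jh_j^d\le n$ gives
$$\mathbb E\,\zeta_j(X)+\frac1n\le\frac{C(J+1)(\log n)^2}{n_jh_j^d}.$$
This proves (b).

**Step 4. Initial stage.** Let $R_0$ be the number of anchors of block 0 in $B(X,\delta_0)$. Then $\bar v_0(X)\le2/(R_0+1)$. The ball contains the cell of $X$ in a grid of side $\delta_0$, so
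$$\mathbb E\big[1/Q(B(X,\delta_0))\big]\le C\delta_0^{-d}.$$
The first claim of (c) follows from (4), (5) and $\bar v_0\le1$.

Under Assumption 2(b), $\mathbb E[R_0\mid X]\ge\lambda:=m_0\delta_0^d/A$. If $\lambda\ge16\log n$, Chernoff's bound gives $R_0\ge\lambda/2$ with probability at least $1-n^{-2}$. Whatever the value of $\lambda$, it follows that $\bar v_0(X)\le1\wedge(16\log n/\lambda)$ with this probability. Applying (5) completes the proof. ∎

## Appendix C. Analyzing the Estimator

Write $\varepsilon=\varepsilon_*$, $F=F_\varepsilon$ and $N=N(\varepsilon)=\varepsilon^{-2-\beta}$. Since $N\le n$, we have $\varepsilon^\omega\ge\varepsilon\ge1/n$.

### C.1 Choice of Scales

**Lemma 8.** There are scales $\varepsilon^\omega=h_1\le\dots\le h_{J+1}=1$ such that
$$\frac{(h_{j+1}/h_j)^d}{F(h_{j+1})}\le\frac\Gamma N\qquad(1\le j\le J).$$
One can always take $J=\lceil\sqrt{\log n}\rceil$ and $\Gamma=e^{d\sqrt{\log n}}$. If $d=0$ or $\kappa\ne0$, one can take $J\le C(1+\log\log n)$ and $\Gamma=C$.

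*Proof.* For the first claim, use equal ratios and $F\ge N$. If $d=0$, take $J=1$.

Now let $d>0$ and $\kappa\ne0$, and put $s=|\kappa|\wedge d$. We claim that some $h_*\in[\varepsilon^\omega,1]$ satisfies
$$F(h)\ge\tfrac12N\,e^{s|\log(h/h_*)|}\qquad\text{for all }h\in[\varepsilon^\omega,1]. \tag{7}$$
If $\kappa>0$, both terms of $F$ increase, and $h_*=\varepsilon^\omega$ works.

If $\kappa<0$, let $h_c\in[0,\infty]$ be the point where the decreasing term $n_P\varepsilon^\gamma h^\kappa$ crosses the increasing term $n_Qh^d$. Let $h_*$ be the point of $[\varepsilon^\omega,1]$ closest to $h_c$. If $h>h_*$, the increasing term is at least $F(h_*)/2$ at $h_*$. If $h<h_*$, the same holds for the decreasing term. This proves (7).

Take as scales $\varepsilon^\omega$, $h_*$, $1$, and all $h\in(\varepsilon^\omega,1)$ with $|\log(h/h_*)|=(1+s/d)^i$ for an integer $i\ge0$. There are at most $C(1+\log\log n)$ of them. Consecutive scales satisfy
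$$\log(h_{j+1}/h_j)\le1+(s/d)\,|\log(h_{j+1}/h_*)|.$$
Together with (7), this gives the bound with $\Gamma=2e^d$. ∎

### C.2 Proofs of Theorems 1 and 2

**Step 1. The split rule.** Use the scales of Lemma 8 and set $\delta_{j-1}=\varepsilon h_j^{1-\alpha}$ for $1\le j\le J+1$. Since $h_j\ge\varepsilon^{1/\alpha}$, we have $\delta_{j-1}\le h_j$. Also $\delta_J=\varepsilon$. Proposition 7(a) therefore bounds the bias by $C^{J+1}(J+1)\varepsilon$.

For $1\le j\le J$,
$$n_jh_j^d=F(h_{j+1})(h_j/h_{j+1})^d\ge N/\Gamma.$$
Under Assumption 2(a), $\delta_0=h_1$, so $n_0\delta_0^d\ge N$. Under Assumption 2(b), $\delta_0^d=\varepsilon^\beta h_1^d$, so $n_0\delta_0^d\ge N\varepsilon^\beta=\varepsilon^{-2}$.

Apply Proposition 7(b) and (c). Under (a) use the mean bound on $\bar v_0$, and under (b) use the high-probability bound. We obtain a random variable $Z\ge0$ with $\mathbb EZ\le1/N=\varepsilon^{2+\beta}$ such that, with probability at least $1-n^{-2}$,
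$$\bar v_J(X)\le C^{J+1}\,\Gamma\,(\log n)^2(\varepsilon^2+Z).$$
Here polynomial factors in $J$ have been absorbed into $C^{J+1}$.

**Step 2. Passing to the estimator.** Condition on $X$ and the covariates. The bias of the unclipped estimator is at most $A\|\sum_i\hat w_i[X_i]-[X]\|_*$. By Hoeffding's inequality, its noise is at most $\sqrt{\log n}\,\|\hat w\|_2$, except with probability $2n^{-2}$. Outside this event, the error is at most $A$ times the minimum of (1).

If $v_J(X)\le1$, use $w_J(X)$ as a competitor in (1). Otherwise use the fact that the clipped error is at most one. With probability at least $1-3n^{-2}$, we get
$$|\hat\eta(X)-\eta(X)|\le\Lambda(\varepsilon+\sqrt Z),\qquad\Lambda=C^{J+1}\sqrt\Gamma\,(\log n)^{3/2}. \tag{8}$$
By Lemma 8, every fixed power of $\Lambda$ has the form $\Lambda_n$.

**Step 3. Regression.** For $\beta=0$, (8) gives
$$\mathbb E\big(\hat\eta(X)-\eta(X)\big)^2\le4\Lambda^2\varepsilon^2+3n^{-2}.$$
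Since $\varepsilon^2\ge1/n$, Theorem 2 follows.

**Step 4. Classification.** Let $\Delta=|\eta(X)-\frac12|$. If $\hat g(X)\ne g^*(X)$ and (8) holds, then $\Delta\le\Lambda(\varepsilon+\sqrt Z)$. So either $\Delta\le2\Lambda\varepsilon$, or $2\Lambda\varepsilon<\Delta\le2\Lambda\sqrt Z$. In the second case,
$$\Delta\le4\Lambda^2Z/\Delta\le2\Lambda Z/\varepsilon.$$
By Assumption 4,
$$\mathbb E\,\mathcal E(\hat g)\le2A(2\Lambda\varepsilon)^{1+\beta}+4\Lambda\varepsilon^{1+\beta}+3n^{-2}.$$
Since $\varepsilon^{1+\beta}\ge1/n$, Theorem 1 follows. ∎

### C.3 Proof of Corollary 4

If $\kappa\ge0$, the minimum defining $N(\varepsilon)$ is attained at $h=\varepsilon^\omega$. Hence $N(\varepsilon)=n_P\varepsilon^{\gamma+\omega\kappa}+n_Q\varepsilon^{\omega d}$.

If $\kappa<0$, the two terms of $F_\varepsilon$ cross at $h_c=(n_P\varepsilon^\gamma/n_Q)^{1/(\gamma(\alpha-1))}$. Consider the cases $h_c\ge1$, $\varepsilon^\omega\le h_c\le1$ and $h_c\le\varepsilon^\omega$. They give, respectively, the three terms in
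$$N(\varepsilon)\asymp\max\big\{n_P\varepsilon^\gamma,\ n_P^\theta n_Q^{1-\theta}\varepsilon^{d/(\alpha-1)},\ n_Q\varepsilon^{\omega d}\big\},$$
and in each case the corresponding term is the largest. Solving (2) gives both claims. ∎

## Appendix D. Proof of Theorem 3

Let $\varepsilon=\varepsilon_*$, let $h$ attain $N(\varepsilon)$, and put $\delta=\varepsilon h^{1-\alpha}\le h$. Choose the integer $q\ge0$ with $\bar h:=2^{-q}\le h<2\bar h$.

**Step 1. Covariates.** For $0\le i\le q$, choose nested families of $2^{\lfloor id\rfloor}$ dyadic cubes of side $2^{-i}$, so that all chosen cubes of a level have equally many chosen children. This is possible because $d\le D$. Let $x_1,\dots,x_m$ be the centers of the cubes at level $q$, and let $\mu$ be uniform on them. Then $m\asymp h^{-d}$, and
$$\mu(B(x_i,r))\asymp(r\vee h)^d\qquad(0<r\le2), \tag{9}$$
with constants depending only on $D$.

Let $x_i'$ be $x_i$ shifted by $-\delta/16$ in the first coordinate, and let $\mu'$ be uniform on these points. For a small constant $c_0\le\frac14$, put
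$$a=c_0\bar h^{\alpha-1}\delta/16\asymp c_0\varepsilon,\qquad p=a^\beta/2,$$
$$Q=p\mu+(1-p)\mu',\qquad P=p\delta^\gamma\mu+(1-p\delta^\gamma)\mu'.$$

**Step 2. Regression functions.** Let $\chi$ be a smooth function that equals one on $B(0,\frac18)$ and is supported in $B(0,\frac14)$. Put $\psi(u)=u_1\chi(u)$. For $\sigma\in\{\pm1\}^m$, define
$$\eta_\sigma(x)=\frac12+c_0\sum_{i=1}^m\sigma_i\,\bar h^\alpha\,\psi\Big(\frac{x-x_i'}{\bar h}\Big),$$
and let the labels be Bernoulli with mean $\eta_\sigma$.

Each bump is supported inside its own cube. For small $c_0$, Assumption 3 holds and $\eta_\sigma\in[0,1]$. Since $\delta/16\le\bar h/8$,
$$\eta_\sigma(x_i')=\tfrac12,\qquad\eta_\sigma(x_i)=\tfrac12+\sigma_ia.$$
Assumption 4 holds because $p\le a^\beta$.

**Step 3. The remaining assumptions.** We have $P\ge\delta^\gamma Q$, which gives Assumption 1 for $r\le\delta$. Let $r>\delta$ and $x\in\{x_i,x_i'\}$. Then both $P(B(x,r))$ and $Q(B(x,r))$ lie between $\frac12\mu(B(x_i,r/2))$ and $\mu(B(x_i,2r))$. By (9), Assumption 1 holds for these $r$ too, and $Q(B(x,r))\ge cr^d$.

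Assumption 2(a) follows from the construction of the cubes. For Assumption 2(b), it remains to treat $r\le\delta$. In that case $h\ge\varepsilon^{(1-\beta/d)/\alpha}$, which is equivalent to $\delta^d\le\varepsilon^\beta h^d$. Hence
$$Q(B(x,r))\ge p/m\ge c\,\varepsilon^\beta h^d\ge cr^d.$$
The constants in this step depend only on $(D,\alpha,\beta)$, so all the assumptions hold for $A\ge A_0$.

**Step 4. Testing.** Flipping $\sigma_i$ changes the label law only at $x_i$. The Kullback–Leibler divergence between the two laws of the data is therefore at most
$$(n_P\delta^\gamma+n_Q)\,\frac pm\cdot16a^2\le16\,F_\varepsilon(h)\,a^{2+\beta}\le16c_0^2,$$
where we used $1/m\le2h^d$, $a\le c_0\varepsilon$ and (2). For $c_0\le\frac16$, Pinsker's inequality bounds the total variation distance by $\frac12$. Under a uniform prior on $\sigma$, every procedure thus misidentifies each $\sigma_i$ with probability at least $\frac14$.

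A wrong sign at $x_i$ costs $2ap/m$ in excess risk and at least $a^2p/m$ in squared error. Summing over $i$, the Bayes risks are at least $ap/2\ge c\,\varepsilon^{1+\beta}$ for classification and, when $\beta=0$, $a^2p/4\ge c\,\varepsilon^2$ for regression. The pair $(P,Q)$ does not depend on $\sigma$, so knowing it does not help. ∎
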